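\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Necessity of index one]{Diederich--Forn\ae ss index and global regularity in the $\dbar$--Neumann problem: necessity of index one in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\C^2$ be a smooth bounded pseudoconvex domain. Assume that its set of infinite type points has surface measure zero or, more generally, agrees up to measure zero with an open subset of $b\Omega$ with Lipschitz boundary. We show that the $\dbar$--Neumann operator is exactly regular only if, and hence if and only if, the Diederich--Forn\ae ss index of $\Omega$ is one. With no assumption on the infinite type points, exact regularity forces the D'Angelo class of every complex curve in the boundary to vanish. Both statements fail in $\C^n$ for $n\geq 3$.
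\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Omega$ be a smooth bounded pseudoconvex domain, with Bergman projection $P$ and $\dbar$--Neumann operators $N_q$. These operators are called \emph{exactly regular} if they are continuous in $W^s$ for all $s\ge0$. Boas and Straube (\cite{BS91}) obtained exact regularity from a defining function that is plurisubharmonic at the boundary. Work of Kohn (\cite{Ko99}), Berndtsson--Charpentier (\cite{BC}) and Harrington (\cite{Ha}) then tied Sobolev estimates to the Diederich--Forn\ae ss index $DF(\Omega)$. Liu and Straube (\cite{LS}) proved that index one suffices for exact regularity when the Levi eigenvalues are comparable, in particular in $\C^2$, and Gupta and Straube (\cite{GS}) treated the complex Green operator for $n\geq 3$. See \cite{St25} for a survey.

Much less is known about necessary conditions. Barrett (\cite{Ba92}) showed that on a worm domain with total winding $\beta$, $P$ is unbounded on $W^s$ for $s\geq\pi/\beta$, and Christ (\cite{Ch}) used this to prove $C^\infty$ irregularity. Barrett's method, developed further in \cite{Ba98}, rests on an analysis of the Bergman kernels of model domains.

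\smallskip

In this paper we prove a converse to the theorem of Liu and Straube.

\begin{theorem}\label{main}
Let $\Omega\subset\C^2$ be a smooth bounded pseudoconvex domain. Assume that the set of boundary points of infinite type agrees, up to a set of surface measure zero, with a (possibly empty) open subset of $b\Omega$ with Lipschitz boundary. Then the following are equivalent:
\begin{enumerate}
\item $N_1$ is exactly regular;
\item $P$ is exactly regular;
\item $DF(\Omega)=1$.
\end{enumerate}
When they hold, the Steinness index $S(\Omega)$ is also one. In particular, $\overline\Omega$ has a Stein neighborhood basis.
\end{theorem}

\noindent Both indices are defined in section \ref{def}. The implications $(3)\Rightarrow(1)\Rightarrow(2)$ are in \cite{LS}, Corollary 2, and \cite{BS90}. The new assertions are $(2)\Rightarrow(3)$ and the statement on $S(\Omega)$. The hypothesis allows an arbitrary compact set of measure zero. It also allows Levi flat patches with smooth boundary, the situation for which sufficient conditions were sought in \cite{SS, FL}.

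For sets of measure zero, an estimate at a single Sobolev level already bounds the index.

\begin{theorem}\label{quant}
Let $\Omega\subset\C^2$ be a smooth bounded pseudoconvex domain whose set of infinite type points has measure zero and Hausdorff dimension at most $d$, where $2\le d\le 3$. Assume that $P$ is continuous on $W^s(\Omega)$ for some $s>0$.
\begin{enumerate}
\item If $s\geq (d-2)/4$, in particular if $s\ge 1/4$, then $DF(\Omega)>s/(1+s)$.
\item If $s\geq d/2$, in particular if $s\geq 3/2$, then $\overline\Omega$ has a Stein neighborhood basis.
\end{enumerate}
\end{theorem}

On the worm, $d=2$ and $DF(\Omega)=\pi/(\pi+\beta)$ (\cite{Li}). There (1) says that $s<\pi/\beta$, which is Barrett's theorem, endpoint included.

\smallskip

The D'Angelo form restricts to a closed form on any complex manifold in the boundary. Its de Rham class was introduced in \cite{BS93}. Whether a nonzero class obstructs regularity in general is discussed by Calamai and Dall'Ara in \cite{CD}. For exact regularity in $\C^2$ it does, whatever the rest of the boundary looks like.

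\begin{theorem}\label{curves}
Let $\Omega\subset\C^2$ be any smooth bounded pseudoconvex domain. If $P$ is exactly regular, then the D'Angelo class of every immersed complex curve in $b\Omega$ is zero.
\end{theorem}

Together with the sufficiency theorem of \cite{BS93}, this gives a topological criterion.

\begin{corollary}
Let $\Omega\subset\C^2$ be a smooth bounded pseudoconvex domain whose infinite type points lie on a compact, smoothly bordered complex curve in $b\Omega$. Then $N_1$ is exactly regular if and only if the D'Angelo class of this curve is zero.
\end{corollary}

The restriction to $\C^2$ is essential. In section \ref{appendix} we use a mechanism discovered by Wang, Yuan, and Zhang (\cite{WYZ}) to show that Theorems \ref{main} and \ref{curves} fail in every higher dimension. In $\C^2$, we do not claim $(2)\Rightarrow(3)$ for arbitrary infinite type sets of positive measure. What we prove for all domains is that the differential inequality characterizing the index can be solved on each compact set of weakly pseudoconvex points of measure zero (Proposition \ref{nullsets}).

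\smallskip

The proofs rest on a maximum principle. After reduction to the boundary, the $W^s$ theory of $P$ is governed, modulo compact errors, by a real operator $\cH_t$, $t=s+1/2$, whose resolvent preserves positivity. The local part of $\cH_t$ is the operator that appears when the inequality of Liu and Yum for the index is made linear. If that inequality has no solution, duality produces a positive measure that is a subsolution. Smoothing this measure gives nonnegative approximate subsolutions, and a Perron--Frobenius argument shows that regularity of $P$ excludes them.

Section \ref{def} fixes notation and collects facts from the pseudodifferential calculus. Section \ref{index} relates the index to subsolutions, and section \ref{reduction} contains the reduction to the boundary. The main estimate is proved in section \ref{estimate}. Theorems \ref{quant} and \ref{curves} follow in section \ref{proofs23}, and Theorem \ref{main} in section \ref{proof}.

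\section{Definitions and preliminaries}\label{def}

The index $DF(\Omega)$ is the supremum of the $\eta\in(0,1)$ such that $-(-\rho)^\eta$ is strictly plurisubharmonic in $\Omega$ for some smooth defining function $\rho$. The Steinness index $S(\Omega)$ is the infimum of the $\eta>1$ such that, for some $\rho$, the function $\rho^\eta$ is strictly plurisubharmonic outside $\overline\Omega$ near $b\Omega$. If $S(\Omega)<\infty$, then $\overline\Omega$ has a Stein neighborhood basis (see \cite{Yu}).

Until section \ref{appendix}, $\Omega$ is a smooth bounded pseudoconvex domain in $\C^2$, $M=b\Omega$, and $\rho$ is a defining function with $|\nabla\rho|=1$ on $M$. Let $J$ be the complex structure, and set
\[
L=4\Big(\frac{\partial\rho}{\partial z_2}\frac{\partial}{\partial z_1}-\frac{\partial\rho}{\partial z_1}\frac{\partial}{\partial z_2}\Big)=X_1-iX_2\;,\qquad T=J\nabla\rho\;.
\]
Then $X_1$, $X_2=JX_1$, $T$ is an orthonormal frame on $M$. Let $\theta$ be the $1$--form dual to $T$. The D'Angelo form of $\rho$ is minus the Lie derivative of $\theta$ along $T$, that is, $\alpha=-d\theta(T,\cdot)$. We put
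\[
a_k=\alpha(X_k)=\theta([T,X_k])\;,\quad a=a_1-ia_2\;,\quad \lambda=-\theta([X_1,X_2])\;.
\]
The function $\lambda\ge0$ is the Levi form, and $K=\{\lambda=0\}$ is the set of weakly pseudoconvex points. Note that $d\lambda=0$ on $K$. At a point of finite type, $\lambda$ vanishes to finite order. So the finite type points of $K$ lie in countably many smooth surfaces, and the hypotheses of Theorems \ref{main} and \ref{quant} hold for $K$ itself.

The field $L$ is divergence free in $\C^2$ and annihilates $\rho$. Hence $X_1$ and $X_2$ are divergence free on $M$, and are formally skew adjoint in $L^2=L^2(M)$. Computing their divergences in the orthonormal frame gives
\begin{equation}\label{bracket}
[X_1,X_2]=a_1X_2-a_2X_1-\lambda T\;,\qquad [L,\Lb]=a\Lb-\overline aL-2i\lambda T\;.
\end{equation}
Thus $\alpha([X_1,X_2])=0$. Since $d\alpha$ vanishes on the null space of the Levi form (\cite{BS93}; \cite{St10}, Lemma 5.14), we get
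\begin{equation}\label{closed}
X_1a_2-X_2a_1=0\quad\text{on } K\;.
\end{equation}

\smallskip

Let $\Lambda=(1-\Delta_M)^{1/2}$ and $\|u\|_r=\|\Lambda^ru\|$. We have $\Lambda1=1$. By subordination to the heat semigroup, $e^{-\varepsilon\Lambda}$ preserves positivity. So does $(\mu+\Lambda)^{-\sigma}$ for $\mu,\sigma\geq0$. For $0<r<3/2$, the kernel of $\Lambda^{-2r}$ is comparable to $|z-w|^{2r-3}$ near the diagonal. Therefore, for a finite positive measure $\nu$,
\begin{equation}\label{riesz}
\nu\in W^{-r}(M)\iff\iint|z-w|^{2r-3}\,d\nu(z)\,d\nu(w)<\infty\;.
\end{equation}

Let $V=\{u\in L^2: X_1u,X_2u\in L^2\}$, with $\|u\|_V^2=\|u\|^2+\sum\|X_ku\|^2$. Let $V^*\supset L^2$ be its antidual; $(\cdot,\cdot)$ denotes the $L^2$ product and its extensions. By Friedrichs' lemma, smooth functions are dense in $V$, and nonnegative smooth functions are dense among the nonnegative elements of $V$. For real $u\in V$ one has the usual rule $X_ku^+=1_{\{u>0\}}X_ku$, and $u\mapsto u^{\pm}$ is continuous in $V$.

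Pseudodifferential operators will be classical. Let $\Sigma^{\pm}=\{\pm\tau\theta:\tau>0\}\subset T^*M$ and $\Sigma=\Sigma^+\cup\Sigma^-$. We call an operator of order zero \emph{negligible} if its principal symbol vanishes on the part of $\Sigma$ that lies over $K$.

\begin{lemma}\label{calculus}
(i) Operators of order zero are bounded on $V$ and on $V^*$, and $\lambda\Lambda:V\to V^*$ is bounded.

(ii) A negligible operator is compact from $V$ to $L^2$ and from $L^2$ to $V^*$.

(iii) If $Q$ is invertible with principal symbol $c|\xi|^r$, $c>0$, then $QX_kQ^{-1}-X_k-ra_k$ is negligible. So is $\Lambda^{1+r}\lambda\Lambda^{-r}-\lambda\Lambda$.
\end{lemma}

\begin{proof}
If $A$ has order zero, so does $[X_k,A]$. This gives the first assertion. Write $\Lambda=TA_0+X_1A_1+X_2A_2+A_3$ with $A_0,\dots,A_3$ of order zero. By \eqref{bracket}, $\lambda T$ maps $V$ to $V^*$, and (i) follows.

By (i), $\|\lambda u\|_{1/2}^2=(\lambda\Lambda\lambda u,u)\lesssim\|u\|_V^2$. So $\lambda:V\to L^2$ is compact, as are the operators $\Lambda^{-1}X_k$. On the cosphere bundle, the symbol of a negligible operator is a uniform limit of combinations of $\lambda$, $\xi(X_1)$, $\xi(X_2)$ with smooth coefficients. Modulo compact operators, the $L^2$ norm of an operator of order zero is the supremum of its principal symbol. This proves the first half of (ii), and the second half follows by duality.

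The principal symbol of $QX_kQ^{-1}-X_k=Q[X_k,Q^{-1}]$ is $-r\widetilde X_k\log|\xi|$. Here $\widetilde X_k$ is the lift of $X_k$ to $T^*M$, so that $\widetilde X_k(\xi(Y))=\xi([X_k,Y])$. As $|\xi|^2=\xi(T)^2+\sum\xi(X_k)^2$, on $\Sigma$ we have $\widetilde X_k\log|\xi|=\xi([X_k,T])/\xi(T)=-a_k$. Finally, the symbol of $[\Lambda^{1+r},\lambda]\Lambda^{-r}$ vanishes where $d\lambda=0$.
\end{proof}

\begin{lemma}\label{conj}
For $\mu\ge0$ and $|\sigma|\le2$, write $A^{\mu,\sigma}=(\mu+\Lambda)^\sigma A(\mu+\Lambda)^{-\sigma}$. Let $l\in\R$.

(i) The norm of $A^{\mu,\sigma}$ on $W^l$ is at most an absolute constant times the largest of the norms of $A$ on $W^{l-2}$, $W^l$, $W^{l+2}$.

(ii) If $Y$ is a pseudodifferential operator of order at most one, the norm of $Y^{\mu,\sigma}-Y$ on $W^l$ is at most $C|\sigma|$, with $C$ independent of $\mu$ and $\sigma$.
\end{lemma}

\begin{proof}
For $\sigma=2$, (i) follows from $\|(\mu+\Lambda)^2u\|_l\approx\mu^2\|u\|_l+\|u\|_{l+2}$. Duality gives $\sigma=-2$, and interpolation gives the rest. For (ii), write $[\Lambda,Y]=\Lambda^{1/2}A_0\Lambda^{1/2}$ with $A_0$ of order zero. Then
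\[
A:=[\log(\mu+\Lambda),Y]=\int_\mu^\infty(x+\Lambda)^{-1}\Lambda^{1/2}A_0\Lambda^{1/2}(x+\Lambda)^{-1}\,dx\;.
\]
Since $\int_0^\infty\|\Lambda^{1/2}(x+\Lambda)^{-1}u\|_l^2\,dx=\|u\|_l^2$, the operator $A$ is bounded on each Sobolev space, uniformly in $\mu$. Now $\partial_\sigma Y^{\mu,\sigma}=A^{\mu,\sigma}$, and (i) applies.
\end{proof}

\section{DF--index, D'Angelo forms, and subsolutions}\label{index}

For $t\in\R$, set
\begin{equation}\label{Lt}
\cL_t=\sum_{k=1}^2\big(X_k+(t-1)a_k\big)\big(X_k+ta_k\big)\;.
\end{equation}
The formal adjoint of $\cL_t$ is $\cL_{1-t}$. If $f$ is real and smooth near $M$, evaluating $dd^cf$ on $(X_1,X_2)$ with the help of \eqref{bracket} gives
\begin{equation}\label{hessian}
\cL_0f=\partial\dbar f(L,\Lb)\quad\text{on }K\;;\quad\text{in particular }\;\cL_0|z|^2=4\;\text{ on }K\;.
\end{equation}
We say that a compact set $F\subset K$ \emph{satisfies $(I_t)$} if there is $u\in C^\infty(M)$ with $u>0$ on $M$ and $\cL_tu<0$ on $F$. This condition is open in $t$.

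Let $\omega$ be the $(1,0)$--part of the D'Angelo form of the defining function $e^h\rho$. Yum (\cite{Yu}, Theorem 1.1), building on Liu (\cite{Li}), proved that $DF(\Omega)$ is the supremum of the $\eta\in(0,1)$ for which some $h$ satisfies
\[
\Big(\frac{\eta}{1-\eta}\,\omega\wedge\overline\omega-\dbar\omega\Big)(L,\Lb)\le0\quad\text{on }K\;.
\]
Likewise, $S(\Omega)$ is the infimum of the $\eta>1$ for which some $h$ satisfies the reverse inequality. Put $\beta_k=a_k+X_kh$, so that $\omega(L)=\beta_1-i\beta_2$. By \eqref{bracket} and \eqref{closed}, on $K$ we have $(\omega\wedge\overline\omega)(L,\Lb)=|\beta|^2$ and $\dbar\omega(L,\Lb)=-\sum(X_k-a_k)\beta_k$. On the other hand,
\begin{equation}\label{riccati}
e^{-th}\cL_te^{th}=t\sum_k(X_k-a_k)\beta_k+t^2|\beta|^2\;.
\end{equation}
Take $t=\eta/(1-\eta)$ and use openness in $t$. We conclude that if $K$ satisfies $(I_t)$, then
\begin{equation}\label{yum}
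DF(\Omega)>\frac{t}{1+t}\;\text{ when }t>0\;,\qquad S(\Omega)<\frac t{1+t}\;\text{ when }t<-1\;.
\end{equation}

The next lemma expresses failure of $(I_t)$ by duality, in the manner of Sullivan (\cite{Su}).

\begin{lemma}\label{dual}
If $F\subset K$ does not satisfy $(I_t)$, there is a probability measure $\nu$ on $F$ with $\cL_{1-t}\nu\geq0$ in the sense of distributions. Every such measure belongs to $W^{-r}(M)$ for all $r>1/2$.
\end{lemma}

\begin{proof}
The convex cone $\{\cL_tu|_F:u>0\}$ misses the open cone of negative functions in $C(F)$. The Hahn--Banach theorem gives a probability measure $\nu$ on $F$ with $\int\cL_tu\,d\nu\ge0$ for all smooth $u\geq0$. This is the first assertion.

Fix $0<\delta<1$. For $p\in M$ and $0<\varepsilon<1$, let $q=|z-p|^2+\varepsilon^2$ and $f=q^{\delta/2}$. By \eqref{hessian}, $\cL_0f\geq\delta^2q^{\delta/2-1}$ on $K$. As $\cL_t-\cL_0$ has order one,
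\[
\cL_tf\geq\delta^2q^{\delta/2-1}-Cq^{(\delta-1)/2}\geq\tfrac12\delta^2q^{\delta/2-1}-C_\delta\quad\text{on }K\;.
\]
Testing $\nu$ with $u=\max_Mf-f$ shows that $\int\cL_tf\,d\nu\le C$. Letting $\varepsilon\to0$, we find that $\int|z-p|^{\delta-2}d\nu(z)$ is bounded independently of $p$. By \eqref{riesz}, $\nu\in W^{-(1+\delta)/2}(M)$.
\end{proof}

\begin{lemma}\label{energy}
Let $A_k,A_k'$ be operators that are bounded on all Sobolev spaces. Suppose that $w\in L^2$, $w\geq0$, and $\sum_k(X_k+A_k)(X_k+A_k')w\geq0$. Then $w\in V$ and $\|w\|_V\le C\|w\|$, where $C$ depends only on $M$ and on bounds for $A_k,A_k'$ on $W^{-2}$, $L^2$, and $W^2$.
\end{lemma}

\begin{proof}
Let $w_\varepsilon=(1+\varepsilon\Lambda)^{-2}w\in W^2$. Then $w_\varepsilon\geq0$. Applying $(1+\varepsilon\Lambda)^{-2}$ to the inequality gives $\sum(X_k+A_{k,\varepsilon})(X_k+A'_{k,\varepsilon})w_\varepsilon\geq0$. By Lemma \ref{conj}, $A_{k,\varepsilon}$ and $A'_{k,\varepsilon}$ are bounded on $L^2$ uniformly in $\varepsilon$. Pairing with $w_\varepsilon$ yields $\sum\|X_kw_\varepsilon\|^2\le C\|w_\varepsilon\|_V\|w_\varepsilon\|$. Let $\varepsilon\to0$.
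\end{proof}

\section{Reduction to the boundary}\label{reduction}

In this section and the next, we assume that $P$ is continuous on $W^{s_0}(\Omega)$ for a fixed $s_0\geq0$. By interpolation, it is continuous on $W^s(\Omega)$ for $0\le s\le s_0$. Define
\begin{equation}\label{Ht}
\cH_t=-\cL_t+\lambda\Lambda:V\to V^*\;.
\end{equation}
This operator commutes with complex conjugation. The sharp G\aa rding inequality gives $\re(\lambda\Lambda u,u)\geq-C\|u\|^2$. So we can fix $\mu_0>0$ with
\begin{equation}\label{coercive}
\re\big((\cH_t+\mu_0)u,u\big)\geq\tfrac12\|u\|_V^2\;,\qquad|t-\tfrac12|\le s_0\;.
\end{equation}
We use the compact connected parameter set
\[
\Gamma=\{(\tfrac12,\mu):0\le\mu\le\mu_0\}\cup\{(t,0):|t-\tfrac12|\le s_0\}\;.
\]

\begin{proposition}\label{fredholm}
There is a constant $C$ such that for $(t,\mu)\in\Gamma$ and $u\in V$,
\begin{equation}\label{fred}
\|u\|_V\le C\big(\|(\cH_t+\mu)u\|_{V^*}+\|u\|_{-1}\big)\;.
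\end{equation}
\end{proposition}

Reduction to the boundary followed by conjugation with powers of $\Lambda$ also underlies Christ's work on the worm (\cite{Ch}). The point here is that the resulting operator can be taken in the form \eqref{Ht}.

We start with microlocal cutoffs. Let $\chi$ be of order zero, with $I-\chi$ smoothing near $\Sigma^+$ and $\chi$ smoothing near $\Sigma^-$. After replacing $\chi u$ by $\frac12(u+\chi u-\overline{\chi\overline u})$, we have
\begin{equation}\label{split}
u=\chi u+\overline{\chi\overline u}\;.
\end{equation}
Let $\chi'$ be of order zero and smoothing near $\Sigma^-$, with $I-\chi'$ smoothing in a conic neighborhood of the microsupport of $\chi$. Away from $\Sigma^-$, the symbol of $\Lambda+iT$ is $|\xi|-\xi(T)=|\xi(L)|^2/(|\xi|+\xi(T))$. So if $A$ has order zero and is smoothing near $\Sigma^-$, then
\begin{equation}\label{LamT}
\|(\Lambda+iT)A\phi\|\lesssim\|L\phi\|+\|\phi\|\;.
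\end{equation}

\begin{lemma}\label{basic}
(i) For smooth $\phi$, $\|\chi'\phi\|_V\lesssim\|L\phi\|+\|\phi\|$.

(ii) If $u_j\rightharpoonup0$ in $V$ and $(L+ta)\chi u_j\to0$ in $L^2$, then $\chi u_j\to0$ in $V$.
\end{lemma}

\begin{proof}
Let $Z=L+g$, where $g$ is a smooth function. Then $Z^*=-\Lb+\overline g$, and by \eqref{bracket},
\[
[Z^*,Z]=-2i\lambda T-aZ^*-\overline aZ+G\;,\qquad G:=-2\re\big(\Lb g-\overline ag\big)\;.
\]
Write $-iT=\Lambda-(\Lambda+iT)$ and use G\aa rding's inequality. The result is
\begin{equation}\label{kmh}
\tfrac12\|Z^*u\|^2+\big((G-C_0)u,u\big)\le2\|Zu\|^2+2\|(\Lambda+iT)u\|\,\|\lambda u\|\;,
\end{equation}
with $C_0$ independent of $g$. For (i), take $g=0$ and $u=\chi'\phi$, and use \eqref{LamT}.

For (ii), take $g=ta-\kappa L|z|^2$. By \eqref{hessian}, $G=8\kappa+O(1)$ on $K$. Fix $\kappa$ so large that $G\geq C_0+2$ on $K$. Then $G\geq C_0+1-C\lambda^2$ on $M$. By density and \eqref{LamT}, estimate \eqref{kmh} applies to $u=e^{\kappa|z|^2}\chi u_j$, and $(\Lambda+iT)u$ stays bounded in $L^2$. Moreover $Zu=e^{\kappa|z|^2}(L+ta)\chi u_j\to0$, and $\lambda u\to0$ by Lemma \ref{calculus}. So $u$, $Zu$, and $Z^*u$ all tend to zero in $L^2$.
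\end{proof}

Let $E$ be the Poisson extension operator and $\cN$ the Dirichlet to Neumann operator. We use the following standard facts (see \cite{BM, En}). For $s\geq0$, $E$ is an isomorphism from $W^{s-1/2}(M)$ onto the harmonic functions in $W^s(\Omega)$. The operator $\cN$ is pseudodifferential with principal symbol $|\xi|$. The operator $D=(E^*E)^{-1}$ is positive and pseudodifferential, with principal symbol $2|\xi|$.

Thus $\cU=ED^{1/2}$ is unitary from $L^2(M)$ onto the harmonic functions in $L^2(\Omega)$, and it is an isomorphism for the $W^s$ norms. The operator $\Pi=\cU^{-1}P\,\cU$ is an orthogonal projection. Its range lies in the kernel of $B=D^{-1/2}\Lb D^{1/2}$, so $\Pi B^*=0$ on smooth functions. For $0\le s\le s_0$, set
\[
\Pi_s=\Lambda^s\Pi\Lambda^{-s}\;,\quad B_s=\Lambda^sB\Lambda^{-s}\;,\quad B_s'=\Lambda^sB^*\Lambda^{-s}\;,\quad t=s+\tfrac12\;.
\]
Then $\Pi_s$ is bounded on $L^2$, and $\Pi_sB_s'=0$ on $V$. By Lemma \ref{calculus}(iii), modulo negligible operators,
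\begin{equation}\label{Bs}
B_s\equiv\Lb+(t-1)\overline a\;,\qquad B_s'\equiv-(L+ta)\;.
\end{equation}
When these two operators are multiplied, \eqref{bracket} shows that the imaginary terms containing $X_1$ or $X_2$ as derivatives of the argument cancel:
\begin{equation}\label{product}
-\big(\Lb+(t-1)\overline a\big)(L+ta)=\cH_t-\lambda(\Lambda+iT)+it(X_1a_2-X_2a_1)\;.
\end{equation}
The last term is negligible by \eqref{closed}. Also, $(\Lambda+iT)\chi:V\to L^2$ is bounded and $\lambda:L^2\to V^*$ is compact. Therefore $(\cH_t-B_sB_s')\chi:V\to V^*$ is compact. The commutators of $\chi$ with operators of order one are negligible, so $[\cH_t,\chi]:V\to V^*$ is compact too. Altogether,
\begin{equation}\label{compact}
\chi\cH_t-B_sB_s'\chi:V\to V^*\quad\text{is compact}\;.
\end{equation}
The cancellation in \eqref{product} depends on the factors $D^{\pm1/2}$. This is why we work with the Bergman projection rather than the Szeg\"o projection.

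\begin{lemma}\label{solve}
If $y\in L^2$ and $B_s\chi'y\in L^2$, then $\|(I-\Pi_s)\chi'y\|\lesssim\|B_s\chi'y\|+\|y\|_{-1}$.
\end{lemma}

\begin{proof}
Let $g=D^{1/2}\Lambda^{-s}\chi'y$ and $h=Eg$. Then $\|\Lb g\|_{s-1/2}\approx\|B_s\chi'y\|$. On $M$, write $\partial/\partial\overline{z_k}=b_k\Lb+c_k(\nabla\rho+iT)$. Here $\sum\overline{b_k}c_k=0$ and $\sum|c_k|^2=1/4$. Derivatives of harmonic functions are harmonic, so
\[
\partial h/\partial\overline{z_k}=E\big(b_k\Lb g+c_k(\cN+iT)g\big)\;.
\]
This formula, its conjugate, and $\Delta E=0$ give the operator identity
\[
\sum_k\big(\overline{b_k}L+\overline{c_k}(\cN-iT)\big)\big(b_k\Lb+c_k(\cN+iT)\big)=0\;.
\]
It has the form $A_1\Lb+A_2(\cN+iT)=0$, with $A_1,A_2$ of order one. The symbol of $A_2$ is $\frac14(|\xi|+\xi(T))$, which is elliptic on the microsupport of $\chi'$. Hence $\|(\cN+iT)g\|_{s-1/2}\lesssim\|\Lb g\|_{s-1/2}+\|y\|_{-1}$, and
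\[
\|\dbar h\|_{W^s(\Omega)}\lesssim\|B_s\chi'y\|+\|y\|_{-1}\;.
\]
By Kohn's theorem (\cite{Ko73}), there is $f$ with $\dbar f=\dbar h$ and $\|f\|_{W^s(\Omega)}\lesssim\|\dbar h\|_{W^s(\Omega)}$. Since $(I-P)h=(I-P)f$,
\[
\|(I-\Pi_s)\chi'y\|\approx\|(I-P)h\|_{W^s(\Omega)}\lesssim\|f\|_{W^s(\Omega)}\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{fredholm}]
First let $(t,\mu)\in\Gamma$ with $s=t-1/2\geq0$. We claim that if $u_j\rightharpoonup0$ in $V$ and $(\cH_t+\mu)u_j\to0$ in $V^*$, then $u_j\to0$ in $V$. The sequence $\overline{u_j}$ has the same properties, so by \eqref{split} it suffices to show that $\chi u_j\to0$ in $V$. In view of \eqref{Bs} and Lemma \ref{basic}(ii), it is enough that $v_j:=B_s'\chi u_j\to0$ in $L^2$. By \eqref{compact},
\[
B_sv_j+\mu\chi u_j\to0\quad\text{in }V^*\;.
\]
If $s=0$, pairing with $\chi u_j$ gives $\|v_j\|^2+\mu\|\chi u_j\|^2\to0$, as required.

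If $s>0$, then $\mu=0$. The operator $(I-\chi')^*B_sB_s'\chi$ is smoothing. Hence there are $\varepsilon_j\to0$ such that for smooth $\phi$,
\[
|(B_sv_j,\phi)|\le\varepsilon_j\big(\|\chi'\phi\|_V+\|\phi\|\big)\lesssim\varepsilon_j\big(\|B_s^*\phi\|+\|\phi\|\big)\;.
\]
The second inequality is Lemma \ref{basic}(i), since $B_s^*+L$ has order zero. By the Hahn--Banach theorem, $B_sv_j=B_sw_j+e_j$ with $w_j,e_j\to0$ in $L^2$. Put $y_j=v_j-w_j$. Then $\|y_j\|_{-1}\to0$, and in $L^2$ we have $\chi'y_j-v_j\to0$ and
\[
B_s\chi'y_j=\chi'e_j+[B_s,\chi']v_j-[B_s,\chi']w_j\to0\;,
\]
because $(I-\chi')B_s'\chi$ and $[B_s,\chi']B_s'\chi$ are smoothing. Lemma \ref{solve} and the boundedness of $\Pi_s$ give $(I-\Pi_s)v_j\to0$. But $\Pi_sv_j=0$, and the claim follows.

The claim says that $\cH_t+\mu$ has finite dimensional kernel and closed range on the connected set $\Gamma\cap\{t\geq1/2\}$. At $(1/2,\mu_0)$ it is invertible, by \eqref{coercive}. The index of semi-Fredholm operators is locally constant, so all these operators are Fredholm. Since $\cH_t^*-\cH_{1-t}=\Lambda\lambda-\lambda\Lambda$ is negligible, the same is true for $t<1/2$. This gives \eqref{fred} at each point of $\Gamma$. The estimate is stable under perturbations of small norm and $\Gamma$ is compact, so the constant is uniform.
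\end{proof}

\section{The main estimate}\label{estimate}

The operator $\cH_t$ obeys a maximum principle. For real $u\in V$, we have $(\cL_tu^\pm,u^\mp)=0$. If $u$ is smooth, then $u^\pm\in W^1$, and
\[
(\lambda\Lambda u^\pm,u^\mp)=-\lim_{\varepsilon\to0}\varepsilon^{-1}(e^{-\varepsilon\Lambda}u^\pm,\lambda u^\mp)\le0\;.
\]
By continuity, the inequality persists for real $u\in V$. With \eqref{coercive}, we get for $(t,\mu)\in\Gamma$
\begin{equation}\label{maxprinciple}
\big((\cH_t+\mu+\mu_0)u,u^+\big)\geq\tfrac12\|u^+\|_V^2\;.
\end{equation}
Consequently
\[
R_{t,\mu}=\mu_0(\cH_t+\mu+\mu_0)^{-1}:V^*\to V
\]
preserves positivity. It depends continuously on $(t,\mu)$ in operator norm.

We let $R_{t,\mu}$ act on sequences that concentrate on small sets. Denote by $\cE$ the space of sequences $(f_j)$ of real functions that are bounded in $L^2$ and tend to zero in $L^1$, modulo sequences that tend to zero in $L^2$. With the norm $\limsup\|f_j\|$ and the termwise order, $\cE$ is a Banach lattice. If $(f_j)\in\cE$, then $|f_j|\rightharpoonup0$ in $L^2$, and so
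\[
\|R_{t,\mu}f_j\|_{L^1}\le(|f_j|,R_{t,\mu}^*1)\to0\;.
\]
Thus $R_{t,\mu}$ is a positive operator on $\cE$. The following estimate is the principal consequence of regularity of $P$.

\begin{proposition}\label{radius}
For $(t,\mu)\in\Gamma$, we have $\lim_{m\to\infty}\|R_{t,\mu}^m\|_{\cE\to\cE}^{1/m}<1$.
\end{proposition}

\begin{proof}
Write $R=R_{t,\mu}$. Let $f=(f_j)\in\cE$ and $u_j=Rf_j$. Then $\|u_j\|_{-1}\to0$ and $(\cH_t+\mu)u_j=\mu_0(f_j-u_j)$. Proposition \ref{fredholm} gives $\|Rf\|_\cE\lesssim\|f-Rf\|_\cE$. Hence
\begin{equation}\label{below}
\|f\|_\cE\le C_1\|(I-R)f\|_\cE\;,
\end{equation}
with $C_1$ independent of $(t,\mu)$.

Let $\Gamma'$ be the subset of $\Gamma$ where the assertion holds, that is, where some power of $R$ has norm less than one on $\cE$. It is open. It contains $(1/2,\mu_0)$, because there $\|R\|_{L^2\to L^2}\le\mu_0/(\mu_0+1/2)$. On $\Gamma'$, positivity gives $0\le\sum_{i=0}^mR^i\le(I-R)^{-1}$. So by \eqref{below}, $\|\sum_{i=0}^mR^i\|\le C_1$ for every $m$. This bound passes to the closure of $\Gamma'$. There,
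\[
0\le(m+1)R^m\le\Big(\sum_{i=0}^mR^i\Big)^2
\]
implies $\|R^m\|\le C_1^2/(m+1)$. So $\Gamma'$ is also closed, and $\Gamma'=\Gamma$.
\end{proof}

\begin{proposition}\label{singular}
Let $t\in\R$, and let $\nu$ be a probability measure on $K$ with $\cL_{1-t}\nu\geq0$. Assume that $\nu\notin L^2$, and put $r=\inf\{r'\geq0:\nu\in W^{-r'}\}$. Then $0\le r\le1/2$ and
\[
|t+r-\tfrac12|>s_0\;.
\]
\end{proposition}

\begin{proof}
Lemma \ref{dual} gives $r\le1/2$. Choose $r_j\in[0,r]$ with $r_j\to r$ and $\nu\notin W^{-r_j}$; if $r=0$, take $r_j=0$. Choose $\sigma_j\to0$ with $r_j+\sigma_j>r$, and set
\[
Q_j=(\mu_j+1)^{\sigma_j}(\mu_j+\Lambda)^{-\sigma_j}\Lambda^{-r_j}\;.
\]
For any $\mu_j\geq 0$, $Q_j\nu$ is a nonnegative function in $L^2$ with integral one. By monotone convergence, $\|Q_j\nu\|\to\infty$ as $\mu_j\to\infty$. Fix $\mu_j$ so that $\|Q_j\nu\|\geq j$, and let $w_j=Q_j\nu/\|Q_j\nu\|$. Then $w=(w_j)$ is a nonnegative element of $\cE$ of norm one.

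Let $Y$ have order one. Two applications of Lemma \ref{conj} show that
\begin{equation}\label{Qj}
Q_jYQ_j^{-1}-\Lambda^{-r}Y\Lambda^{r}\to0\quad\text{in operator norm on each }W^l\;.
\end{equation}
In particular, for a constant $c$, $Q_j(X_k+ca_k)Q_j^{-1}$ is the sum of $X_k+(c-r)a_k$, a fixed negligible operator, and an operator that tends to zero on each $W^l$. Since $Q_j$ preserves positivity,
\[
Q_j\cL_{1-t}Q_j^{-1}w_j\geq0\;.
\]
By Lemma \ref{energy}, the $w_j$ are bounded in $V$. So $w_j\rightharpoonup0$ in $V$. Lemma \ref{calculus}(ii) now shows that
\[
\big(Q_j\cL_{1-t}Q_j^{-1}-\cL_{1-t-r}\big)w_j\to0\quad\text{in }V^*\;.
\]

Next, $\lambda\nu=0$, so that $Q_j\Lambda\lambda Q_j^{-1}w_j=0$. By \eqref{Qj} with $Y=\Lambda\lambda$ and Lemma \ref{calculus}, $\lambda\Lambda w_j\to0$ in $L^2$. We have obtained
\[
\cH_{1-t-r}\,w_j\le e_j\;,\qquad e_j\to0\text{ in }V^*\;,
\]
with $e_j$ real. If $|t+r-1/2|\le s_0$, then $(1-t-r,0)\in\Gamma$. Add $\mu_0w_j$ to both sides and apply $R=R_{1-t-r,0}$. This gives $w_j\le Rw_j+\mu_0^{-1}Re_j$, that is, $w\le Rw$ in $\cE$. Then $0\le w\le R^mw$ for all $m$, which contradicts Proposition \ref{radius}.
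\end{proof}

\section{Proofs of Theorems \ref{quant} and \ref{curves}}\label{proofs23}

Both theorems follow from the next statement, in which $K$ is arbitrary.

\begin{proposition}\label{nullsets}
Assume that $P$ is continuous on $W^s(\Omega)$. Let $F\subset K$ be compact, of measure zero, and of Hausdorff dimension at most $d\in[2,3]$. Then $F$ satisfies $(I_t)$ for $(d-2)/2-s\le t\le s$.
\end{proposition}

\begin{proof}
If not, take $\nu$ from Lemma \ref{dual}. It is singular, so $\nu\notin L^2$. Let $r$ be as in Proposition \ref{singular}. A set that carries a nonzero measure of finite $\gamma$--energy has dimension at least $\gamma$. So \eqref{riesz} gives $r\geq(3-d)/2$. Since $r\le1/2$,
\[
-s\le t-\frac{d-2}2\le t+r-\frac12\le t\le s\;,
\]
contrary to Proposition \ref{singular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Apply Proposition \ref{nullsets} to $F=K$. In case (1), $t=s$ is admissible. In case (2), $t=-1$ is admissible, so by openness $(I_t)$ holds for some $t<-1$. In both cases the conclusion follows from \eqref{yum}.
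\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Let $\mathcal S\to M$ be a holomorphic immersion of a Riemann surface. Its image lies in $K$, and $X_1,X_2$ pull back to an orthonormal frame for the induced metric. By \eqref{bracket}, the divergence of $\sum\beta_kX_k$ on $\mathcal S$ is $\sum(X_k-a_k)\beta_k$.

Let $\phi\in C_0^\infty(\mathcal S)$ be real. The image of its support has measure zero, so it satisfies $(I_t)$ for all $t>0$. By \eqref{riccati}, there are functions $h_t$ such that $\beta^t=\alpha+dh_t$ satisfies $\operatorname{div}\beta^t+t|\beta^t|^2\le0$ on the support of $\phi$. Multiply by $\phi^2$ and integrate by parts:
\[
t\int_{\mathcal S}\phi^2|\beta^t|^2\le2\int_{\mathcal S}|\phi\beta^t|\,|d\phi|\;,\qquad\text{so}\qquad\int_{\mathcal S}\phi^2|\beta^t|^2\le\frac4{t^2}\int_{\mathcal S}|d\phi|^2\;.
\]
If $\psi$ is a closed $1$--form with compact support, choose $\phi=1$ on that support. Then $\int\alpha\wedge\psi=\int\beta^t\wedge\psi\to0$ as $t\to\infty$. By Poincar\'e duality, $\alpha$ is exact on $\mathcal S$.
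\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Assume that $P$ is exactly regular. By \eqref{yum}, it suffices to show that $K$ satisfies $(I_t)$ for every $t\in\R$. If $K$ has measure zero, this is Proposition \ref{nullsets}. In general, $K$ agrees up to measure zero with an open set $O$ with Lipschitz boundary. The set $O\setminus K$ is open and has measure zero, so $O\subset K$. Thus $O$ is foliated by complex curves. By Theorem \ref{curves}, $\alpha$ is exact on each leaf.

We first make this exactness uniform on compact subsets. The proof is a closing argument of the kind familiar from Sacksteder's theorem (\cite{Sa}), with Pliss's selection of times (\cite{Pl}).

\begin{lemma}\label{closing}
Let $U\Subset O$ be open and $\varepsilon>0$. There is a bounded measurable real function $h$ on $U$ with $X_kh\in L^\infty(U)$ and $\sum_k(a_k+X_kh)^2\le\varepsilon^2$.
\end{lemma}

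\begin{proof}
All paths will be piecewise smooth and contained in leaves, and $\ell$ denotes length. We claim that
\begin{equation}\label{growth}
\sup_{\gamma\subset U}\Big(\int_\gamma\alpha-\varepsilon\ell(\gamma)\Big)<\infty\;.
\end{equation}

As transversals we use the orbits of $T$, parametrized by time. In a foliation chart, $\theta=e^gdx$, and $\alpha=dg$ along the leaves. Hence the derivative of a holonomy map at any point is $\exp\int\alpha$, the integral being taken over the corresponding path. By compactness of $\overline U$, there is $\delta>0$ with the following property. If $\gamma\subset U$ has length one, its holonomy map is defined on $[-\delta,\delta]$ by paths in $O$, and the logarithm of its derivative there is at most $\int_\gamma\alpha+\varepsilon/2$.

Suppose that \eqref{growth} fails. After reversing orientation, we find paths $\gamma:[0,N]\to U$, of unit speed and with $N\in\mathbb N$, for which the numbers
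\[
b_i=\int_{\gamma|[0,i]}\alpha+\varepsilon i\;,\qquad i=0,\dots,N\;,
\]
have $b_N$ arbitrarily large and negative. The differences $b_{i+1}-b_i$ are bounded by a fixed constant. For each level between $b_N$ and $0$, consider the last index at which $b_i$ is at least that level. This produces arbitrarily many indices $i$ with $b_m\le b_i$ for all $m>i$. For such $i$, induction on $m$ shows that the holonomy along $\gamma|[i,m]$ is defined on $[-\delta,\delta]$ and has derivative at most
\[
\exp\big(b_m-b_i-\varepsilon(m-i)/2\big)\le e^{-\varepsilon/2}\;.
\]
As $\overline U$ is compact, we can choose $\gamma$ and two such indices $i<m$ so that $\gamma(i)$ and $\gamma(m)$ are as close as we wish. Sliding along plaques from the transversal at $\gamma(m)$ to the one at $\gamma(i)$ is then $C^1$--close to the identity. The composition of the two maps is a contraction of $[-\delta,\delta]$ into itself. Its fixed point gives a closed path in a leaf of $O$ with $\int\alpha<0$. This contradicts exactness, and \eqref{growth} is proved.

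Let $h(p)$ be the infimum of $\varepsilon\ell(\gamma)-\int_\gamma\alpha$ over the paths in $U$ that end at $p$. By \eqref{growth}, $h$ is bounded. It is upper semicontinuous, since a path can be moved to nearby leaves. For a path $\gamma\subset U$ from $p$ to $q$, concatenation in both directions gives $|h(q)-h(p)+\int_\gamma\alpha|\le\varepsilon\ell(\gamma)$. The lemma follows.
\end{proof}

Now suppose that $K$ does not satisfy $(I_t)$, and let $\nu$ be the measure from Lemma \ref{dual}. Proposition \ref{singular} holds with $s_0$ arbitrarily large, so $\nu\in L^2$. By Lemma \ref{energy}, $\nu$ belongs to
\[
V_\infty=\{u\in V:u=0\text{ a.e. outside }O\}\;.
\]
The space $C_0^\infty(O)$ is dense in $V_\infty$. To see this, localize to charts in which $O$ is the region above a Lipschitz graph, convolve with mollifiers supported in an interior cone, and use Friedrichs' lemma. This is the only use of the Lipschitz condition.

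Set $s=1/2-t$, take $s_0=|s|$, and write $\cH=\cH_{1-t}$ and $R=R_{1-t,0}$. All functions below are real. Let $U_j\Subset O$ be an increasing exhaustion by open sets, and let $V_j$ be the closure of $C_0^\infty(U_j)$ in $V$. For $j\le\infty$, define $R_jf\in V_j$ by
\begin{equation}\label{Rj}
\big((\cH+\mu_0)R_jf,v\big)=\mu_0(f,v)\;,\qquad v\in V_j\;.
\end{equation}
The term $\lambda\Lambda$ contributes nothing when paired with $v\in V_\infty$. By \eqref{coercive} and density, the Galerkin approximations $R_jf$ converge to $R_\infty f$. If $f\geq0$, the positive parts of $-R_jf$ and of $R_jf-Rf$ lie in $V_j$. Also $(\cH\nu,v)\le0$ for $0\le v\in V_\infty$. Applying \eqref{maxprinciple} to $-R_jf$, to $R_jf-Rf$, and to $\nu-R_\infty\nu$, we find
\begin{equation}\label{order}
0\le R_j\le R\;,\qquad\nu\le R_\infty\nu\;.
\end{equation}

\smallskip

Next we bound the spectral radius of $R_j$, $j<\infty$, uniformly in $j$. For $u\in C_0^\infty(O)$, \eqref{hessian} and integration by parts give
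\[
4\|u\|^2=-2\sum_k\big((X_k|z|^2)\,u,(X_k+\tfrac12a_k)u\big)\;.
\]
So there is $c_0>0$ with $\sum\|(X_k+\frac12a_k)u\|^2\geq2c_0\|u\|^2$ on $V_\infty$. Take $h$ from Lemma \ref{closing} for $U_j$, with $s^2\varepsilon^2\le c_0$, and let $\beta_k=a_k+X_kh$ on $U_j$. Extend $h$ by zero. Multiplication by $e^{\pm sh}$ preserves $V_j$. Write $R_jf=e^{sh}u$ and take $v=e^{-sh}u$ in \eqref{Rj}. By \eqref{Lt},
\begin{align*}
\mu_0(e^{-sh}f,u)&=\sum_k\big((X_k+\tfrac12a_k+s\beta_k)u,(X_k+\tfrac12a_k-s\beta_k)u\big)+\mu_0\|u\|^2\\
&\geq(c_0+\mu_0)\|u\|^2\;.
\end{align*}
Thus $\|e^{-sh}R_je^{sh}\|\le\mu_0/(\mu_0+c_0)$ on $L^2$. Fix $\kappa<1$ larger than this number and larger than the spectral radius of $R$ on $\cE$ (Proposition \ref{radius}). For each finite $j$, $\kappa^{-m}R_j^m\to0$ as $m\to\infty$.

\smallskip

Finally, we use the subsolution $\nu$ to build an element of $\cE$ that contradicts the choice of $\kappa$. For fixed $j$, define
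\[
y^0=\nu\;,\qquad y^{m+1}=\min(\nu,\kappa^{-1}R_jy^m)\;.
\]
This sequence decreases, and $0\le y^m\le\kappa^{-m}R_j^m\nu\to0$. So $g^m=\nu-y^m$ increases from $0$ to $\nu$. Put $c=\kappa^{-1}-1>0$ and $e_j=\kappa^{-1}(\nu-R_j\nu)^+$. By \eqref{order}, $\|e_j\|\to0$, and
\begin{equation}\label{iteration}
g^m\le g^{m+1}=\big(\nu-\kappa^{-1}R_j\nu+\kappa^{-1}R_jg^m\big)^+\le\big(\kappa^{-1}Rg^m+e_j-c\nu\big)^+\;.
\end{equation}
Let $\delta_j=\|e_j\|^{1/2}+1/j$. For large $j$ we have $\delta_j<\|\nu\|$, and we let $f_j$ be the first $g^m$ with $\|g^m\|\geq\delta_j$. Applying \eqref{iteration} to the preceding term shows that $\|f_j\|\le C\delta_j$. Hence $G_j=\kappa^{-1}Rf_j+e_j\to0$ in $L^2$.

We have $0\le f_j\le\nu$ and, by \eqref{iteration}, $f_j\le(G_j-c\nu)^+$. So $f_j$ vanishes outside $\{0<c\nu<G_j\}$, and the measure of this set tends to zero. Therefore $f=(f_j/\|f_j\|)$ is an element of $\cE$ of norm one. Since $\|e_j\|/\|f_j\|\to0$, it satisfies $0\le f\le\kappa^{-1}Rf$. Then $\|R^m\|_{\cE\to\cE}\geq\kappa^m$ for all $m$, contrary to the choice of $\kappa$. So $K$ satisfies $(I_t)$ for all $t$, and Theorem \ref{main} is proved. \qed

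\section{Appendix: higher dimensions}\label{appendix}

Wang, Yuan, and Zhang (\cite{WYZ}) found a Reinhardt domain in $\C^3$ with compact $N_1$ and a disc in its boundary. Their idea is to add an infinitely flat function of a transverse variable whose level sets carry unbounded curvature. A version of this construction works over any base.

\begin{proposition}\label{slice}
Let $\Omega'\subset\C^{n-1}$ be a smooth bounded pseudoconvex domain. There is a smooth bounded pseudoconvex domain $\Omega\subset\C^n$ such that $\Omega\cap\{z_n=0\}=\Omega'$, the boundary is strictly pseudoconvex off $\{z_n=0\}$, and $N_q$ is compact for $1\le q\le n$. Some defining function of $\Omega$ agrees to infinite order along $\{z_n=0\}$ with one of $\Omega'\times\C$.
\end{proposition}

\begin{proof}
Write points as $(z,\zeta)\in\C^{n-1}\times\C$, and let $H_f(v)$ denote the complex Hessian of $f$ on the vector $v$. By \cite{DF2}, $\Omega'$ has a defining function $\rho$ with $-(-\rho)^\eta$ plurisubharmonic for some $\eta>0$. So $\psi=-\log(-\rho)$ satisfies $H_\psi(v)\geq\eta|\partial\psi(v)|^2$. After multiplying $\rho$ by a small constant, $m=\sqrt\psi$ is as large as we wish throughout $\Omega'$. Set $g=1+|z|^2$ and $\Psi=gm$. Then
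\begin{align*}
H_\Psi(v)&\geq g\Big(\frac\eta{2m}-\frac1{4m^3}\Big)|\partial\psi(v)|^2-\frac Cm|\partial\psi(v)||v|+m|v|^2\\
&\geq\frac\eta{4m}|\partial\psi(v)|^2+\frac m2|v|^2\;.
\end{align*}
It follows that $|\partial\Psi(v)|^2\le CmH_\Psi(v)$.

Let $\Omega=\{z\in\Omega',\,|\zeta|<\varrho(z)\}$, where $\varrho^2=e^{-\Psi}\le e^{-m}$. In $\{|\zeta|<1\}$, this domain is given by
\[
\rho(z)+\exp\big(-(\log|\zeta|^2)^2/g(z)^2\big)<0\;.
\]
The second term is smooth and flat at $\zeta=0$, so $b\Omega$ is smooth there. Where $\zeta\neq0$, $r=\log|\zeta|^2+\Psi$ is a local defining function. A complex tangent vector $(v,v_n)$ has $v_n=-\zeta\,\partial\Psi(v)$, and its Levi form is $H_\Psi(v)$. Hence
\begin{equation}\label{levi}
m\big(|v|^2+|v_n|^2\big)\le CH_r(v,v_n)\;.
\end{equation}
So $b\Omega$ is strictly pseudoconvex off $\{\zeta=0\}$, and pseudoconvex by continuity.

In the coordinates $(z,\phi)\mapsto(z,\varrho e^{i\phi})$ on the boundary, $dS/|\nabla r|=\frac12\varrho^2d\phi\,dV(z)$. The Cauchy--Pompeiu formula and scaling give
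\[
\int_{|\zeta|<\varrho}|f|^2\le C\varrho^2\Big(\int_{|\zeta|<\varrho}|\partial f/\partial\overline\zeta|^2+\int_0^{2\pi}|f(\varrho e^{i\phi})|^2d\phi\Big)\;.
\]
Apply this to the coefficients of a smooth $(0,1)$--form $u$ in the domain of $\dbar^*$, multiply by $m$, and integrate in $z$. Since $m\varrho^2\le1$, estimate \eqref{levi} and the Kohn--Morrey formula yield
\[
\int_\Omega m|u|^2\le C\big(\|\dbar u\|^2+\|\dbar^*u\|^2\big)\;.
\]
By density this holds on the whole form domain. A set that is bounded in the graph norm therefore has mass $O(1/A)$ on $\{m>A\}$. On $\{m\le A\}$ it is precompact in $L^2$, by interior ellipticity and the subelliptic estimate at strictly pseudoconvex points. So $N_1$ is compact, and then so is every $N_q$ (\cite{St10}, Chapter 4).
\end{proof}

Start with a worm domain of large winding and apply Proposition \ref{slice} $(n-2)$ times, where $n\geq3$. The resulting domain in $\C^n$ has compact, hence exactly regular, $\dbar$--Neumann operators, and its weakly pseudoconvex points have measure zero. Defining functions and pseudoconvex neighborhoods restrict to the slice containing the worm. So the index is as small as we wish (\cite{Li}), and the closure has no Stein neighborhood basis (\cite{DF1}). The D'Angelo form on the critical annulus is that of the worm, whose class is not zero (\cite{BS93}). Thus Theorems \ref{main} and \ref{curves} do not extend to any dimension $n\geq3$.

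\end{document}
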